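\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
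\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\MF}{\mathrm{MF}^{\mathrm{gr}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\simto}{\xrightarrow{\sim}}

\title[BPS categories and generic residues]{Topological K-theory of BPS
categories via Higgs bundles with generic residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\u{a}durariu and Toda proved that the rational topological K-theory of BPS
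categories of Higgs bundles is symmetric under Langlands duality, with the
Euler characteristic and the weight exchanged. We give a short proof of their
theorem. We show that the K-theory of a BPS category is the sign part of the
K-theory of a smooth moduli space of Higgs bundles with one pole and generic
residue. All spectral curves of this moduli space are integral, so the
symmetry follows from Arinkin's autoduality.

The proof does not use BPS sheaves, the decomposition theorem, or a support
theorem. It requires only that $r!$ be inverted, where $r$ is the rank, and it
gives the $\SL/\PGL$ duality for all primitive triples of rank, Euler
characteristic and weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Mirror symmetry for Higgs bundles}
Fix a smooth projective complex curve $C$ of genus $g$. Let $G$ be one of
$\GL(r)$, $\SL(r)$, $\PGL(r)$, and let $G^{\vee}$ be its Langlands dual. The
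Hitchin fibrations of $G$ and $G^{\vee}$ have a common base, and their general
fibers are dual to each other. For degrees prime to $r$,
Hausel--Thaddeus~\cite{HT} predicted an equality of stringy Hodge numbers,
which is now a theorem~\cite{GWZ, MSend}. Following
Donagi--Pantev~\cite{DP}, one expects it to come from a derived equivalence.
Arinkin~\cite{Ar} constructed the equivalence over the locus of integral
spectral curves. Groechenig--Shen~\cite{GS} proved, again for coprime degrees,
that the full moduli spaces have the same twisted topological K-theory.

\subsection{Symmetry of BPS categories}
For an arbitrary Euler characteristic $\chi$, the semistable $G$-Higgs bundles
form a singular derived stack $\cM_G(\chi)$.
P\u{a}durariu--Toda~\cite{PThiggs} singled out the \emph{quasi-BPS categories}
\[
\TT_G(\chi)_w\subset D^b(\cM_G(\chi))_w,
\]
where $w$ is the weight of the scalar automorphisms. For $G=\GL(r)$ we always
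mean the reduced stack and the reduced category, which they denote by
$\TT(r,\chi)_w^{\mathrm{red}}$. If $(r,\chi,w)$ is \emph{primitive}, that is,
$\gcd(r,\chi,w)=1$, one speaks of a \emph{BPS category}. In this case they
conjecture that
\begin{equation}\label{conj}
\TT_{G^{\vee}}(w)_{-\chi}\simeq \TT_G(\chi)_w.
\end{equation}
There has been recent progress over open subsets of the Hitchin base which
contain reducible curves~\cite{TodaA}. As far as we know, \eqref{conj} is
open in general.

\subsection{Main theorem}
Let $\Kt$ be Blanc's topological K-theory spectrum of a dg-category~\cite{Bl}.
We prove the following:

\begin{thm}\emph{(Theorem~\ref{thm:final})}\label{thm:main}
If $(r,\chi,w)$ is primitive, then there is an equivalence of spectra
\[
\Kt(\TT_{G^{\vee}}(w)_{-\chi})[1/r!]\simto \Kt(\TT_G(\chi)_w)[1/r!].
\]
In particular:

(1) For primitive $(r,\chi,w)$, we have
\[
\Kt(\TT(r,w)^{\mathrm{red}}_{-\chi})_{\mathbb{Q}}\simeq
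\Kt(\TT(r,\chi)^{\mathrm{red}}_{w})_{\mathbb{Q}}.
\]

(2) For $\gcd(r,w)=1$, we have
\[
\Kt(\TT_{\PGL(r)}(w)_0)_{\mathbb{Q}}\simeq
\Kt(\TT_{\SL(r)}(r(1-g))_w)_{\mathbb{Q}}.
\]
\end{thm}

Statements (1) and (2) are the main theorem of
P\u{a}durariu--Toda~\cite[Theorem~1.1]{PT}, and theirs is the only earlier
proof that we know. It identifies the relative topological K-theory of a BPS
category with a BPS sheaf, using the corresponding theorem for
quivers~\cite{PTtop}. It then passes by vanishing cycles to Higgs bundles
twisted by a line bundle of large degree~\cite{KK}, where the support theorems
of Maulik--Shen~\cite{MSchi, MSint, MSend} reduce the problem to Arinkin's
equivalence. Part (2) also requires a study of endoscopic loci.

None of these steps occurs below. Apart from standard facts on moduli spaces
and on $\Kt$, we use three results: Koszul duality, the window theorem for a
Kempf--Ness stratification, and Arinkin's theorem. They are stated as
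Theorems~\ref{thm:koszul}, \ref{thm:KN} and~\ref{thm:arinkin}.

\subsection{Higgs bundles with generic residue}
Allow the Higgs field a simple pole at a point $p\in C$, and fix generic
eigenvalues $\xi=(\xi_1,\ldots,\xi_r)$ of its residue. The resulting moduli
stack $\cP_{\xi}$ is smooth, and the residue theorem forces all of its
spectral curves to be integral. Arinkin's theorem therefore applies to the
whole of $\cP_\xi$. The symmetric group $W=\mathfrak{S}_r$ acts on the
K-theory of $\cP_\xi$ by monodromy in $\xi$. Put $N=r(r-1)/2$.

\begin{thm}\emph{(Theorem~\ref{thm:sign})}\label{thm:introsign}
If $(r,\chi,w)$ is primitive, then
\[
\Kt_{\ast}(\TT_G(\chi)_w)[1/r!]\cong
\big(\Kt_{\ast}(D^b(\cP_{\xi})_{w+N})[1/r!]\big)^{\sgn},
\]
where the superscript denotes the sign-isotypic part.
\end{thm}

The proof is the same for the three groups. We degenerate $\cP_\xi$ to a stack
$\cP_0$ of parabolic Higgs bundles with nilpotent residue. The stable locus of
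$\cP_0$ is diffeomorphic to $\cP_\xi$. The weight inequality which defines
$\TT_G(\chi)_w$ also defines a subcategory $\WW_0\subset D^b(\cP_0)_w$, and we
show that $\WW_0$ is the derived category of the stable locus. This is the only
place where primitivity is needed. Choosing a flag at $p$ gives functors
\[
\Phi\colon \TT_G(\chi)_w\rightleftarrows \WW_0 :\Psi.
\]
In K-theory, $\Psi\Phi$ is multiplication by $r!$, the Euler number of the flag
variety. By the Weyl character formula, $\Phi\Psi$ is the antisymmetrizer of
$W$.

\subsection{Relation to earlier work}
The idea of recovering BPS invariants from the sign representation of a Weyl
group comes from the work of Hausel--Letellier--Rodriguez-Villegas on
quivers~\cite{HLRV}. For $\GL(r)$-Higgs bundles of coprime degree, the passage
from generic residue to zero residue through the flag correspondence is due to
Hausel--Mellit--Minets--Schiffmann~\cite[Section~8]{HMMS}.
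Maulik--Shen--Yin~\cite{MSY} combined it with Arinkin's sheaf and Springer
theory to prove motivic $\chi$-independence, also for coprime degree. Their
paper is the closest to ours in method. What we add is that windows make this
route work in the presence of strictly semistable objects, and that it then
computes the K-theory of BPS categories.

Our description of $\WW_0$ is a magic window theorem in the sense of
Halpern-Leistner--Sam~\cite{HLS}, who built on work of
\v{S}penko--Van den Bergh~\cite{SVdB}. Results of this kind for stacks without
good moduli spaces, and general functoriality results in the spirit of
Lemma~\ref{lem:preserve}, belong to the theory of limit
categories~\cite{PTlim, TodaLim}. We do not use that theory, and give instead
a direct proof by a convexity argument in one variable.

\subsection{Complements}
The paper~\cite{PT} contains further results which we do not reprove. These
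include the comparison with BPS sheaves and an integral duality for Higgs
bundles twisted by a line bundle of degree greater than $2g-2$. We also do not
compare our equivalence with the one constructed there.

The $\chi$-independence of BPS cohomology has recently been proved by means of
Hecke operators~\cite{DHKSV}. To deduce statement (1) from it, one would still
need the comparison of K-theory with BPS cohomology.

\subsection{Notation and convention}
We work over $\CC$. Functors, fiber products and zero loci are derived, and
$D^b$ is the dg-category of bounded coherent complexes. We write
\[
H=\GL(r),\qquad \fg=\mathfrak{sl}_r,\qquad
\ft=\Big\{\xi\in\CC^r : \sum_i \xi_i=0\Big\}.
\]
The scalars $\CC^{\ast}\subset H$ act trivially on all $H$-varieties below, and
a subscript $w$ denotes the subcategory on which they have weight $w$. The
stabilizer of a point $x$ is $H_x$. Cocharacters are written additively. For a
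representation $U$ and a cocharacter $\lambda$, the sum of the negative weight
spaces is $U^{\lambda<0}$.

\section{Quasi-BPS categories and parabolic Higgs bundles}
This section presents all the moduli stacks that we need in terms of one smooth
variety with a residue map to $\fg$.

\subsection{Framed Higgs bundles}
Fix $p\in C$ and put $L=\Omega_C(p)$. Consider semistable pairs
$(F,\theta\colon F\to F\otimes L)$ of rank $r$ and Euler characteristic $\chi$,
together with a framing $F|_p\cong\CC^r$. By~\cite[Theorem~4.10]{Si}, they are
parametrized by a quasi-projective $H$-scheme $X_{\GL}$, whose good quotient is
the moduli space $M^L$ of semistable pairs. In particular, $X_{\GL}$ is affine
over $M^L$. The Hitchin map
\[
M^L\to B^L=\bigoplus_{i=1}^r \rH^0(C,L^{i}),\qquad
(F,\theta)\mapsto(\tr\theta^i)_i
\]
is proper~\cite{Ni}. An endomorphism of a semistable pair has constant rank.
Hence evaluation at $p$ makes $\End(F,\theta)$ a subalgebra of $\gl_r$, and the
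stabilizer in $H$ is its group of units. The residue of $\theta$ is traceless
by the residue theorem, so it defines an equivariant map
\[
\mu\colon X_{\GL}\to\fg.
\]

We regard $J=\mathrm{Pic}^0(C)$ as the group of degree zero line bundles
trivialized at $p$. It acts on $X_{\GL}$, commuting with $H$. Fix a line bundle
$A$ of degree $\chi+r(g-1)$, and define $X_{\SL}\subset X_{\GL}$ by
$\tr\theta=0$ and $\det F\cong A$. Up to isomorphism it does not depend on $A$.
Tensoring with rank one Higgs bundles gives a finite \'etale cover
\begin{equation}\label{cover}
X_{\SL}\times J\times \rH^0(C,\Omega_C)\to X_{\GL},
\end{equation}
compatible with $H$ and $\mu$. From now on we put
\[
(X,\Gamma)=(X_{\GL},1),\quad (X_{\SL},1),\quad (X_{\SL},J[r])
\]
for $G=\GL(r)$, $\SL(r)$, $\PGL(r)$ respectively.

\begin{lemma}\label{lem:X}
The scheme $X$ is smooth, and at $x=(F,\theta)$ the following hold.

(1) As a representation of any torus in $H_x$, the tangent space $T_xX$ agrees
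with $\gl_r^{\oplus 2g}$ up to trivial summands.

(2) If $u\in\fg$ is orthogonal to the image of $d\mu_x$ for the trace form,
then $u\in\End(F,\theta)$.
\end{lemma}

\begin{proof}
By \eqref{cover} we may take $X=X_{\GL}$. The deformation complex
\[
\mathcal{C}=\big[\mathcal{E}nd(F)(-p)\xrightarrow{[\theta,-]}
\mathcal{E}nd(F)\otimes L\big]
\]
is its own Serre dual. We have $\mathbb{H}^0(\mathcal{C})=0$, because an
endomorphism vanishing at $p$ is zero. So $\mathbb{H}^2(\mathcal{C})=0$ and $X$
is smooth. A torus in $H_x$ splits $(F,\theta)$ into weight pieces $F_a$ of
ranks $r_a$. By Riemann--Roch, $\mathcal{H}om(F_a,F_b)$ contributes $2gr_ar_b$
to the dimension of $T_xX=\mathbb{H}^1(\mathcal{C})$. This proves (1).

Let $\mathcal{C}'\subset\mathcal{C}$ be the subcomplex with
$\mathcal{E}nd(F)\otimes\Omega_C$ as its second term. It gives an exact sequence
\[
T_xX\xrightarrow{d\mu_x}\gl_r\to\mathbb{H}^2(\mathcal{C}')\cong
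\End(F,\theta)^{\vee},
\]
in which the second map is dual to evaluation at $p$. This proves (2).
\end{proof}

\subsection{Quasi-BPS categories}
Let $j\colon\mu^{-1}(0)\to X$ be the derived fiber, and put
\[
\cM=[\mu^{-1}(0)/H\times\Gamma].
\]
For $G=\GL(r)$, this is by definition the reduced stack of semistable Higgs
bundles. The stacks for $\SL(r)$ and $\PGL(r)$ are $[\mu^{-1}(0)/\SL(r)]$ and
$[\mu^{-1}(0)/\PGL(r)\times\Gamma]$. In the last case, objects of nonzero
weight are understood to live on the gerbe $\cM$. Thus
$D^b(\cM_G(\chi))_w=D^b(\cM)_w$ in all three cases.

For a cocharacter $\nu$ of $H$ with weights $\nu_1,\ldots,\nu_r$ on $\CC^r$, set
\begin{equation}\label{def:b}
b(\nu)=\frac{w}{r}\sum_i\nu_i+g\sum_{i<j}|\nu_i-\nu_j|.
\end{equation}

\begin{defn}\label{def:small}
An equivariant perfect complex $\cE$ of weight $w$ on an $H$-variety is
\emph{small} if, for every point $x$ and every cocharacter $\nu$ of $H_x$, the
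$\nu$-weights of $\rH^{\ast}(\cE|_x)$ are at most $b(\nu)$. The quasi-BPS
category is
\[
\TT=\TT_G(\chi)_w=\{\cE\in D^b(\cM)_w : j_{\ast}\cE\text{ is small}\}.
\]
\end{defn}

Tensoring with the character $\det$ of $H$ shows that $\TT_G(\chi)_w$ depends
only on $w$ modulo $r$.

\begin{remark}
This is the category of~\cite{PThiggs}, see also~\cite[Section~2.4]{PT}.
Indeed, the conditions for $\pm\nu$ confine the weights to
$[-b(-\nu),b(\nu)]$. The midpoint of this interval is $\frac wr\sum_i\nu_i$,
which is the term $\frac wd\mathrm{wt}(\nu^{\ast}\delta)$ of loc.~cit. By
Lemma~\ref{lem:X}, its length is the sum of the positive weights of
$T_x^{\vee}X$, which is the term
$\mathrm{wt}\det(\nu^{\ast}\mathbb{L}_{\mathcal{V}})^{>0}$ there.

For $\SL(r)$ one may equally take the thick subcategory generated by
restrictions from $\TT_{\GL(r)}(\chi)_w$. To see this, note that by
\eqref{cover} the inclusion $k$ of the $\SL(r)$-stack is \'etale locally the
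zero section of a product. So $k^{\ast}$ and $k_{\ast}$ preserve the weight
condition, and $\cE$ is a summand of $k^{\ast}k_{\ast}\cE$. Finally, if
$\gcd(r,\chi)=1$ then the condition is empty for each $G$.
\end{remark}

\subsection{Parabolic Higgs bundles}\label{subsec:par}
Let $\cB$ be the variety of complete flags in $\CC^r$. It has dimension $N$.
Let $\cL_1,\ldots,\cL_r$ be the graded pieces of the universal flag, starting
with the line. We identify a flag with its Borel subalgebra $\fb\subset\fg$. If
$\fn$ is the nilradical of $\fb$, then $\fb/\fn=\ft$. Let
\[
\tg=\{(\fb,a): a\in\fb\}\to\ft
\]
be the Grothendieck--Springer family. For $\fs=\ft$, or $\fs$ a point of $\ft$,
let $\tg_{\fs}$ be the preimage of $\fs$. Thus $\tg_0=T^{\ast}\cB$. Put
\[
\cP_{\fs}=[(X\times_{\fg}\tg_{\fs})/H\times\Gamma].
\]
The derived scheme $X\times_{\fg}\tg_{\fs}$ is the zero locus of the section
$\mu(x)-\xi$ of the bundle $\fg/\fn$ on
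\[
Y=X\times\cB\times\fs.
\]
We denote its embedding in $Y$ again by $j$. The dual bundle, and the function
on it defined by the section, are
\begin{equation}\label{def:V}
V=\{(x,\fb,\xi,u): u\in\fb\}\to Y,\qquad f=\tr\big((\mu(x)-\xi)u\big).
\end{equation}
The stabilizer of $v=(x,\fb,\xi,u)$ is the group of units of the algebra $E_v$
of endomorphisms of $(F,\theta)$ which preserve the flag and commute with $u$.

Choose integers $a_1<\cdots<a_r$ with sum zero such that no nonempty proper
subset has sum zero. Then $\ell=\bigotimes_i\cL_i^{a_i}$ is ample on $\cB$.
Over an affine open subset of $M^L$, both $Y$ and $V$ are projective over affine
varieties. So $\ell$ defines semistable loci $Y^{\sst}$ and $V^{\sst}$. The
preimage of $Y^{\sst}$ lies in $V^{\sst}$, and $V^{\sst}$ meets the zero section
in $Y^{\sst}$.

\begin{lemma}\label{lem:stable}
Let $v=(x,\fb,\xi,u)\in V^{\sst}$. Then $H_v=\CC^{\ast}$. If $u$ is orthogonal
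to the image of $d\mu_x$, then $u=0$.
\end{lemma}

\begin{proof}
An idempotent of $E_v$ other than $0$ and $1$ would give a cocharacter of $H_v$
whose weight on $\ell|_v$ is a proper subsum of the $a_i$. This weight is
nonzero, contradicting semistability. If the orbit of $v$ is closed in
$V^{\sst}$, then $H_v$ is reductive, so $E_v$ is semisimple and hence equal to
$\CC$. Thus the closed orbits in $V^{\sst}$ have the largest possible dimension,
and so all orbits in $V^{\sst}$ are closed. For the last claim,
Lemma~\ref{lem:X} gives $u\in E_v=\CC$, and $u$ is traceless.
\end{proof}

The lemma has two consequences. First,
\begin{equation}\label{crit}
\mathrm{Crit}(f)\cap V^{\sst}\subset V|_{Y^{\sst}}\subset V^{\sst}.
\end{equation}
Second, $d\mu_x\colon T_xX\to\fg/\fn$ is surjective at each point of $Y^{\sst}$.
Therefore
\[
P=(X\times_{\fg}\tg)^{\sst}/\PGL(r)
\]
is a quasi-projective scheme, smooth over $\ft$. It is projective over $M^L$,
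since $\tg$ is projective over $\fg$. The semistable locus
$\cP_{\fs}^{\sst}\subset\cP_{\fs}$ is a $\CC^{\ast}$-gerbe over
$[P_{\fs}/\Gamma]$. The line bundle $\cL_1$ has weight one, so it gives
equivalences
\begin{equation}\label{untwist}
D^b(\cP_{\fs}^{\sst})_n\simeq D^b([P_{\fs}/\Gamma]),\qquad n\in\ZZ.
\end{equation}

\section{Topological K-theory of parabolic moduli spaces}
Here we show that the K-theory of $P_\xi$ is independent of $\xi$, and we
define the action of $W$ on it.

\subsection{Topological K-theory}
We need two properties of $\Kt$. First, it is additive~\cite[Theorem~1.1]{Bl}:
for an exact triangle of dg-functors $\Phi_1\to\Phi_2\to\Phi_3$, the induced
maps on $\Kt_{\ast}$ satisfy $\Phi_2=\Phi_1+\Phi_3$. Second, let a finite group
$\Gamma$ act on a smooth quasi-projective scheme $Z$. Then
$\Kt(D^b([Z/\Gamma]))$ is the $\Gamma$-equivariant topological K-theory of
$Z(\CC)$, compatibly with pull-back~\cite[Theorem~2.10]{HLP}. For a stack $\cY$,
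we abbreviate $\Kt_{\ast}(D^b(\cY)_n)$ to $\Kt_{\ast}(\cY)_n$.

The next lemma is well known. The argument goes back to Slodowy~\cite{Sl}.

\begin{lemma}\label{lem:trivial}
The map $\xi\colon P\to\ft$ is a $\Gamma$-equivariantly trivial $C^{\infty}$
fiber bundle.
\end{lemma}

\begin{proof}
Let $\mathbb{R}_{>0}$ act on $P$ by scaling $\theta$, so that $\xi$ is
homogeneous of degree one. Choose Hermitian norms and put
$\varphi=\sum_{i=1}^r\|\tr\theta^i\|^{2\cdot r!/i}$. This function on $P$ is
smooth, proper, $\Gamma$-invariant, and homogeneous of positive degree.

Along $P_0\cap\{\varphi=1\}$, the scaling vector field is killed by $d\xi$ but
not by $d\varphi$. So $(\xi,\varphi)$ is a submersion there. Since
$\{\varphi=1\}$ is compact, it is a submersion along
$\{\varphi=1,\ |\xi|<\epsilon\}$ for some $\epsilon>0$. By scaling, the same
holds along $\{\varphi\geq1,\ |\xi|<\epsilon\}$.

Hence the coordinate vector fields of the ball $|\xi|<\epsilon$ have
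$\Gamma$-invariant lifts which preserve $\varphi$ on $\{\varphi\geq2\}$. Since
$\varphi$ is proper, their flows trivialize $P$ over the ball, as in Ehresmann's
theorem. By scaling, $P$ is trivial over every ball. It is thus a fiber bundle
over a contractible base.
\end{proof}

\subsection{The action of the symmetric group}\label{subsec:W}
Let $\ft^{\circ}\subset\ft$ be the open set where the $\xi_i$ are distinct and
no nonempty proper subset of them has sum zero. Let
$\cP^{\circ}=\cP_G^{\circ}(\chi)$ be its preimage in $\cP_{\ft}$. A flag
preserved by a matrix with distinct eigenvalues is an ordering of the
eigenvalues. Hence
\[
\cP^{\circ}=[(X\times_{\ft/W}\ft^{\circ})/H\times\Gamma],
\]
and $W$ acts on $\cP^{\circ}$ through $\ft^{\circ}$.

The spectral curve of any point of $\cP^{\circ}$ is integral. Indeed, a
component of degree $r'<r$ is cut out by a monic polynomial, whose subleading
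coefficient is a section of $L$. The residue of this section vanishes, yet up
to sign it is the sum of $r'$ of the $\xi_i$. In particular, $(F,\theta)$ is
stable, so its orbit in $X$ is closed with stabilizer $\CC^{\ast}$. By the
Hilbert--Mumford criterion, $\cP^{\circ}\subset\cP_{\ft}^{\sst}$.

Since $\ft^{\circ}$ is connected, Lemma~\ref{lem:trivial} and \eqref{untwist}
show that the kernel $I$ of the restriction
$\Kt_{\ast}(\cP^{\circ})_n\to\Kt_{\ast}(\cP_{\xi})_n$ is independent of
$\xi\in\ft^{\circ}$. It is therefore preserved by $W$, and we obtain a
$W$-module
\[
\KK_G(\chi)_n=\Kt_{\ast}(\cP^{\circ})_n/I.
\]
By the same lemma, the following restriction maps are isomorphisms for
$\xi\in\ft^{\circ}$:
\begin{equation}\label{isos}
\Kt_{\ast}(\cP_0^{\sst})_n\xleftarrow{\sim}\Kt_{\ast}(\cP_{\ft}^{\sst})_n
\simto\KK_G(\chi)_n\simto\Kt_{\ast}(\cP_{\xi})_n.
\end{equation}

\section{Window subcategories for parabolic Higgs bundles}
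Let $\fs$ be $0$ or $\ft$, and put
\[
\WW_{\fs}=\{\cE\in D^b(\cP_{\fs})_w : j_{\ast}\cE\text{ is small on }Y\}.
\]
The goal of this section is the following:

\begin{prop}\label{prop:window}
If $(r,\chi,w)$ is primitive, then restriction is an equivalence
$\WW_{\fs}\simto D^b(\cP_{\fs}^{\sst})_w$.
\end{prop}

\subsection{Matrix factorizations}
Let $(V,f)$ be as in \eqref{def:V}. We write $\MF(V,f)$ for the category of
$H\times\Gamma$-equivariant matrix factorizations of $f$, graded by the
$\CC^{\ast}$-action which scales $u$. Koszul duality for the zero locus of a
section of a vector bundle reads as follows in our case.

\begin{thm}\emph{(\cite{Is, Hi}, \cite[Theorem~2.3.3]{TodaBook})}\label{thm:koszul}
Tensoring with the Koszul factorization is an equivalence
\[
\Theta\colon D^b(\cP_{\fs})\simto\MF(V,f).
\]
The same holds over each invariant open subset of $Y$, compatibly with
restriction. The restriction of $\Theta(\cE)$ to the zero section is
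$j_{\ast}\cE$.
\end{thm}

Let $\cE\in\MF(V,f)$ and $f(v)=0$. The fiber $\cE|_v$ is a $\ZZ/2$-graded
complex of $H_v$-modules. We call the weights of its cohomology the
\emph{weights of $\cE$ at $v$}. Definition~\ref{def:small} then makes sense for
factorizations, using only points of $f^{-1}(0)$.

On the $\nu$-fixed locus in $f^{-1}(0)$, the complex $\cE$ splits by
$\nu$-weight, and exactness of a fiber is an open condition. This gives the
following semicontinuity property.
\begin{itemize}
\item[($\ast$)] Let $\nu$ fix $v\in f^{-1}(0)$. Let $z$ be the limit of $v$
under a cocharacter of $H\times\CC^{\ast}$ commuting with $\nu$. Then every
$\nu$-weight of $\cE$ at $v$ is a $\nu$-weight of $\cE$ at $z$.
\end{itemize}
Scaling $u$ to zero, we see that $\Theta$ identifies $\WW_{\fs}$ with the
category of small factorizations.

\subsection{The Kempf--Ness stratification}
The line bundle $\ell$ determines a stratification by smooth invariant
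subvarieties
\[
V=V^{\sst}\sqcup S_1\sqcup\cdots\sqcup S_m,
\]
such that each $V_k=V^{\sst}\sqcup S_1\sqcup\cdots\sqcup S_k$ is open,
see~\cite[Section~2.1]{HL}. It is canonical over each affine open subset of
$M^L$, so it is defined globally and is preserved by $\Gamma\times\CC^{\ast}$.
Each $S_k$ comes with a noncentral cocharacter $\lambda=\lambda_k$ and an open
subset $Z_k$ of $V^{\lambda}$, such that
\begin{equation}\label{stratum}
S_k=H\times^{H(\lambda)}\big\{v:\lim_{t\to0}\lambda(t)v\in Z_k\big\}.
\end{equation}
Here $H(\lambda)$ is the parabolic subgroup defined by $\lambda$.

Let $z\in Z_k$, and consider a torus in $H_z$ containing $\lambda$. Up to
trivial summands, $T_zV$ is the sum of $T_xX$, $\fg/\fb$ and $\fb$. By
\eqref{stratum} and Lemma~\ref{lem:X}, the normal space to $S_k$ at $z$ is the
representation
\begin{equation}\label{normal}
(T_zV)^{\lambda<0}/\gl_r^{\lambda<0}\cong(\gl_r^{\oplus2g})^{\lambda<0}.
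\end{equation}
So the determinant of the conormal space has $\lambda$-weight
$\eta_k=b(\lambda_k)+b(-\lambda_k)$.

\begin{thm}\emph{(\cite{HL}, \cite[Section~3]{BFK})}\label{thm:KN}
Choose real numbers $c_1,\ldots,c_m$. Let $\mathbb{G}\subset\MF(V,f)_w$ consist
of the objects whose $\lambda_k$-weights at all points of $Z_k\cap f^{-1}(0)$
lie in $[c_k,c_k+\eta_k)$, for every $k$. Then restriction is an equivalence
$\mathbb{G}\simto\MF(V^{\sst},f)_w$.
\end{thm}

The condition is usually phrased as the vanishing of the other weight
components of $\cE|_{Z_k}$. The two forms agree, since a factorization is zero
exactly when its fibers over $f^{-1}(0)$ are exact. We take
$c_k=-b(-\lambda_k)$, so that the intervals are
\begin{equation}\label{interval}
\big[-b(-\lambda_k),\,b(\lambda_k)\big).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:window}}
Factorizations depend only on a neighborhood of the critical locus. By
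\eqref{crit} and Theorem~\ref{thm:koszul}, we therefore have
$\MF(V^{\sst},f)\simeq D^b(\cP_{\fs}^{\sst})$. It remains to show that
$\mathbb{G}$ is the category of small factorizations. The next two lemmas give
the two inclusions.

\begin{lemma}\label{lem:strict}
If $(r,\chi,w)$ is primitive, every small factorization lies in $\mathbb{G}$.
\end{lemma}

\begin{proof}
We must show that $b(\lambda)$ is not a $\lambda$-weight at $v$ when $\lambda$
is a noncentral cocharacter of $H_v$. Let $n_1>\cdots>n_s$ be the distinct
weights of $\lambda$ on $\CC^r$. Let $\nu^{(i)}$ act with weight one on the
first $i$ eigenspaces, and trivially on the others. The projectors onto the
eigenspaces lie in $E_v$, so $\nu^{(i)}$ fixes $v$. We have
\[
\lambda=n_s\nu^{(s)}+\sum_{i<s}(n_i-n_{i+1})\nu^{(i)},
\]
and the same linear relation holds among the values of $b$. Since $\nu^{(s)}$
is central, it suffices to show that $b(\nu^{(i)})\notin\ZZ$ for $i<s$.

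The first $i$ eigenspaces come from a direct summand of $(F,\theta)$ of some
rank $0<r'<r$. It has the same slope as $F$, so $\chi r'/r\in\ZZ$. If
$b(\nu^{(i)})$ were an integer, then also $wr'/r\in\ZZ$. Primitivity would give
$r'/r\in\ZZ$, which is false.
\end{proof}

\begin{lemma}\label{lem:convex}
Every $\cE\in\mathbb{G}$ is small.
\end{lemma}

\begin{proof}
We prove the weight bound on $V_k$ by induction on $k$. On $V_0=V^{\sst}$ it
holds because the stabilizers are central.

Let $\nu$ fix $v\in S_k\cap f^{-1}(0)$, and put $\lambda=\lambda_k$. After
moving $v$ by $H$, the limit $z=\lim_{t\to0}\lambda(t)v$ lies in $Z_k$. Then
$H_v\subset H(\lambda)$ by \eqref{stratum}. After moving $v$ further by
$H(\lambda)$, we may assume that $\nu$ commutes with $\lambda$. By ($\ast$), it
is enough to bound the $\nu$-weights at $z$.

Let $\mathsf{T}=(\CC^{\ast})^2$ act through $(\nu,\lambda)$, and let $\Xi$ be
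the set of $\mathsf{T}$-weights of $\cE$ at $z$. We may assume that $\Xi$ is not
empty. Consider the piecewise linear functions of $t\in\mathbb{R}$
\[
h(t)=\max_{\beta\in\Xi}\langle\nu+t\lambda,\beta\rangle,\qquad
\psi(t)=h(t)-b(\nu+t\lambda).
\]
We need to show that $\psi(0)\leq0$. By \eqref{interval}, the slope of $\psi$ is
nonnegative for $t\ll0$ and negative for $t\gg0$. So $\psi$ attains its maximum,
and there is a largest point $t_0$ where it does so. This point is rational, and
\emph{the slope of $\psi$ decreases strictly at $t_0$}. We assume that
$\psi(t_0)>0$ and derive a contradiction.

The points which tend to $z$ under $-\lambda$ form an affine space,
$\mathsf{T}$-equivariantly isomorphic to $(T_zV)^{\lambda<0}$. It lies in
$V_k\cap f^{-1}(0)$. In this space choose a $\mathsf{T}$-stable linear
complement $R$ to $(T_zS_k)^{\lambda<0}$. The closed set $R\cap S_k$ is
$\lambda$-stable and has $z$ as an isolated point. Hence
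$R\setminus\{z\}\subset V_{k-1}$.

Choose an integer $q>0$ such that $\kappa=q(\nu+t_0\lambda)$ is a cocharacter of
$\mathsf{T}$. Let $\eta$ be the $\lambda$-weight of $\det(R^{\kappa})^{\vee}$.
The second term of \eqref{def:b} equals
$\frac14\sum_{\alpha}|\langle\nu,\alpha\rangle|$, where $\alpha$ runs over the
weights of $\gl_r^{\oplus2g}$. So at $t_0$ the slope of $b(\nu+t\lambda)$
increases by
\[
\frac12\sum_{\langle\kappa,\alpha\rangle=0}|\langle\lambda,\alpha\rangle|=\eta,
\]
where the equality follows from \eqref{normal}.

Let $\cE'$ be the summand of $\cE|_{R^{\kappa}}$ of $\kappa$-weight $qh(t_0)$.
This weight exceeds $b(\kappa)$. By induction, the fibers of $\cE'$ away from
$z$ are therefore exact. The fiber at $z$ is not exact, and its least and
greatest $\lambda$-weights are the left and right slopes of $h$ at $t_0$. By
Lemma~\ref{lem:width} below, they differ by at least $\eta$. So the slope of
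$\psi$ does not decrease at $t_0$, which is a contradiction.
\end{proof}

It remains to prove the elementary estimate used in the last step.

\begin{lemma}\label{lem:width}
Let $R$ be a $\CC^{\ast}$-representation with negative weights, and let $\eta$
be the weight of $\det R^{\vee}$. Let $\cE'$ be an equivariant $\ZZ/2$-graded
complex of vector bundles on $R$, with exact fibers away from $0$. If
$U=\rH^{\ast}(\cE'|_0)$ is nonzero, then its greatest and least weights differ
by at least $\eta$.
\end{lemma}

\begin{proof}
The ring $\cO(R)$ is positively graded. After removing contractible summands,
we may assume that $\cE'=U\otimes\cO(R)$, with differential vanishing at $0$. A
vector of least weight in $U$ is then a cycle and not a boundary. So the least
weight of $U$ occurs in the cohomology of $\cE'$.

On the other hand, $\cE'$ is locally contractible away from $0$. Hence it is
quasi-isomorphic, up to shift, to its local cohomology complex
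\[
U\otimes\rH^{\dim R}_{\{0\}}(\cO_R)=U\otimes\Sym(R)\otimes\det R.
\]
All weights of this complex are at most the greatest weight of $U$ minus $\eta$.
\end{proof}

\section{Topological K-theory of BPS categories}
We now compare $\TT$ with $\WW_0$ and prove Theorem~\ref{thm:introsign}.

\subsection{The flag correspondence}
Base change of $\{0\}\leftarrow\cB\hookrightarrow T^{\ast}\cB$ along
$\mu\colon X\to\fg$ gives
\[
\cM\xleftarrow{\ q\ }[(\mu^{-1}(0)\times\cB)/H\times\Gamma]
\xrightarrow{\ i\ }\cP_0.
\]
Here $q$ is a flag bundle, and $i$ is the zero locus of a section of
$\Omega_{\cB}$. Define functors between $D^b(\cM)_w$ and $D^b(\cP_0)_w$ by
\[
\Phi=i_{\ast}q^{\ast},\qquad
\Psi=q_{\ast}\big(i^{\ast}(-)\otimes\omega_{\cB}\big)[-N].
\]

\begin{lemma}\label{lem:preserve}
We have $\Phi(\TT)\subset\WW_0$ and $\Psi(\WW_0)\subset\TT$.
\end{lemma}

\begin{proof}
Let $\pr\colon X\times\cB\to X$ be the projection. The first claim follows from
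$j_{\ast}\Phi(\cE)=\pr^{\ast}j_{\ast}\cE$.

Let $\cE\in\WW_0$. By the Koszul resolution of $i_{\ast}\cO$, the complex
$j_{\ast}\Psi(\cE)$ is an iterated extension of shifts of
$\pr_{\ast}(j_{\ast}\cE\otimes\Omega^k_{\cB})$. Let $\nu$ fix $x\in X$, and put
$\cF=(j_{\ast}\cE)|_{\{x\}\times\cB}$. The $\nu$-weights of $\cF$ at the fixed
points of $\cB$ are at most $b(\nu)$. We need the same bound for
$R\Gamma(\cB,\cF\otimes\Omega^k_{\cB})$.

We argue as in~\cite[Section~2]{Te}. Stratify $\cB$ by the attracting sets of
the components $Z$ of $\cB^{\nu}$. Let $T^+$ and $T^-$ be the parts of
$T_{\cB}|_Z$ of positive and negative weight. The local cohomology of
$\cF\otimes\Omega^k_{\cB}$ along the attracting set of $Z$ has a filtration,
finite in each weight, whose associated graded is a shift of
\[
R\Gamma\big(Z,\ \cF|_Z\otimes(\Omega^k_{\cB}|_Z\otimes\det T^-)
\otimes\Sym(T^-\oplus(T^+)^{\vee})\big).
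\]
The second and third factors have nonpositive weights, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:factorial}
The functor $\Psi\Phi$ acts on $\Kt_{\ast}(\TT)$ as multiplication by $r!$.
\end{lemma}

\begin{proof}
The functor $i^{\ast}i_{\ast}$ has a finite filtration with graded pieces
$(-)\otimes\wedge^kT_{\cB}[k]$. So $\Psi\Phi$ has a finite filtration with graded
pieces
\[
(-)\otimes R\Gamma(\cB,\Omega_{\cB}^k)[-k]=(-)\otimes\rH^{2k}(\cB,\CC)[-2k].
\]
The group $H$ acts trivially on $\rH^{\ast}(\cB,\CC)$, which has dimension $r!$.
Now apply additivity.
\end{proof}

\subsection{The antisymmetrizer}
The group $W$ acts on the regular semisimple part of $\tg$. For $\sigma\in W$,
take the closure of the graph of $\sigma$ in $\tg\times_{\fg}\tg$ and base change
it along $\mu$. Pull-back and push-forward along this correspondence define an
endofunctor $\mathsf{S}_{\sigma}$ of $D^b(\cP_{\ft})$, with
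\begin{equation}\label{generic}
\mathsf{S}_{\sigma}(\cE)|_{\cP^{\circ}}=\sigma^{\ast}(\cE|_{\cP^{\circ}}).
\end{equation}
It preserves bounded coherent complexes, because the two projections to the
smooth variety $\tg$ are proper and of finite Tor-dimension.

Let $\iota\colon\cP_0\to\cP_{\ft}$ be the inclusion. Put
$\cL^{\rho}=\bigotimes_i\cL_i^{r-i}$, a line bundle of weight $N$. The next lemma
is a form of the description of the K-theory of the Steinberg variety
in~\cite[Section~7.2]{CG}.

\begin{lemma}\label{lem:anti}
For every $\beta\in\Kt_{\ast}(\cP_{\ft})_w$, the following holds in
$\Kt_{\ast}(\cP_0)_{w+N}$:
\begin{equation}\label{anti}
\cL^{\rho}\otimes\Phi\Psi(\iota^{\ast}\beta)=
\sum_{\sigma\in W}\sgn(\sigma)\,
\iota^{\ast}\mathsf{S}_{\sigma}(\cL^{\rho}\otimes\beta).
\end{equation}
\end{lemma}

\begin{proof}
Put $\St=\tg\times_{\fg}T^{\ast}\cB$. A kernel $\cK\in D^b([\St/H])$ has finite
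Tor-dimension over $\tg$. After base change along $\mu$, it therefore defines a
functor $D^b(\cP_{\ft})\to D^b(\cP_0)$. By additivity, the induced map on
$\Kt_{\ast}$ depends only on the class of $\cK$ in the Grothendieck group
$G_0^H(\St)$. Each functor in \eqref{anti} is given by such a kernel, independent
of $X$. It suffices to prove the corresponding identity in $G_0^H(\St)$.

The equivariant Grothendieck groups of $\tg$ and of all its fibers over $\ft$
are equal to $\Lambda=\ZZ[z_1^{\pm1},\ldots,z_r^{\pm1}]$, where $z_i=[\cL_i]$.
Letting kernels act on these groups gives a map
\[
G_0^H(\St)\to\End_{\ZZ}(\Lambda).
\]
It is $\Lambda$-linear for the action through the second factor. We claim that
it is injective. The reduced variety of $\St$ is a union of $r!$ vector bundles,
one over each $H$-orbit in $\cB\times\cB$. Each of them has equivariant
Grothendieck group $\Lambda$. By the localization sequence, there is a
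surjection $\Lambda^{\oplus r!}\to G_0^H(\St)$. The kernels of the functors
$\iota^{\ast}\mathsf{S}_{\sigma}$ act on $\Lambda$ by the $r!$ permutations of the
variables, as one sees on a regular semisimple fiber. These permutations are
linearly independent over $\Lambda$. So the composite
$\Lambda^{\oplus r!}\to\End_{\ZZ}(\Lambda)$ has image of rank $r!$, and is
therefore injective. This proves the claim.

It remains to check \eqref{anti} on $\Lambda$. The zero section of $T^{\ast}\cB$
has class $\Delta=\prod_{i<j}(1-z_j/z_i)$. By the Weyl character formula,
$\Phi\Psi$ sends $a\in\Lambda$ to $\Delta\sum_{\sigma}\sigma(a/\Delta)$. Write
$z^{\rho}=[\cL^{\rho}]$. Since $z^{\rho}\Delta=\prod_{i<j}(z_i-z_j)$ is
antisymmetric, we get
\[
z^{\rho}\Delta\sum_{\sigma}\sigma(a/\Delta)=
\sum_{\sigma}\sgn(\sigma)\,\sigma(z^{\rho}a).\qedhere
\]
\end{proof}

\subsection{The comparison with the sign part}

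\begin{thm}\label{thm:sign}
If $(r,\chi,w)$ is primitive, then $\Phi$ induces an isomorphism
\[
\Kt_{\ast}(\TT_G(\chi)_w)[1/r!]\simto\big(\KK_G(\chi)_{w+N}[1/r!]\big)^{\sgn}.
\]
\end{thm}

\begin{proof}
By base change, $\iota^{\ast}$ sends $\WW_{\ft}$ to $\WW_0$.
Proposition~\ref{prop:window} and \eqref{isos} give isomorphisms
\[
\Kt_{\ast}(\WW_{\ft})\xrightarrow{\ \iota^{\ast}\ }\Kt_{\ast}(\WW_0)
\xrightarrow{\ \cL^{\rho}\otimes\ }\Kt_{\ast}(\cP_0^{\sst})_{w+N}
\cong\KK_G(\chi)_{w+N}.
\]
Their composite sends $\beta$ to the class of
$(\cL^{\rho}\otimes\beta)|_{\cP^{\circ}}$. By Lemma~\ref{lem:preserve}, we may thus
regard $\Phi$ and $\Psi$ as maps between $\Kt_{\ast}(\TT)$ and
$\KK_G(\chi)_{w+N}$.

For any $\gamma\in\Kt_{\ast}(\cP_{\ft})_{w+N}$, the isomorphisms \eqref{isos} match
$\gamma|_{\cP_0^{\sst}}$ with $\gamma|_{\cP^{\circ}}$. Restrict \eqref{anti} to
$\cP_0^{\sst}$ and apply this to
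$\gamma=\mathsf{S}_{\sigma}(\cL^{\rho}\otimes\beta)$. By \eqref{generic}, we obtain
\[
\Phi\Psi=\sum_{\sigma\in W}\sgn(\sigma)\,\sigma^{\ast}
\quad\text{on }\KK_G(\chi)_{w+N}.
\]
We also have $\Psi\Phi=r!$ by Lemma~\ref{lem:factorial}. After inverting $r!$, the
map $\Phi$ is therefore an isomorphism onto the sign part, with inverse
$\Psi/r!$.
\end{proof}

\section{Duality of topological K-theories}
In this last section we apply Fourier--Mukai duality to $\cP^{\circ}$ and deduce
Theorem~\ref{thm:main}.

\subsection{Arinkin's equivalence}
Let $\Sigma\to B$ be a flat projective family of integral curves with planar
singularities, over a smooth base. Assume that it has a section through its
smooth locus. Let $\cJ^e\to B$ be the stack of torsion-free sheaves $E$ of rank
one with $\chi(E)-\chi(\cO)=e$. On the open subset of $\cJ^{e'}\times_B\cJ^e$
where one of the two sheaves is invertible, there is a line bundle with fibers
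\begin{equation}\label{poincare}
\det R\Gamma(E'\otimes E)\otimes\det R\Gamma(E')^{-1}
\otimes\det R\Gamma(E)^{-1}\otimes\det R\Gamma(\cO).
\end{equation}
It has weight $e$ in $E'$ and weight $e'$ in $E$.

\begin{thm}\emph{(\cite[Theorems~A and~C]{Ar})}\label{thm:arinkin}
The line bundle \eqref{poincare} extends uniquely to a maximal Cohen--Macaulay
sheaf $\cQ$ on $\cJ^{e'}\times_B\cJ^e$. This sheaf is flat over both factors, and
it is the kernel of an equivalence
\[
\mathsf{F}\colon D^b(\cJ^{e'})_{-e}\simto D^b(\cJ^e)_{e'}.
\]
\end{thm}

Arinkin treats $e=e'=0$. The other degrees follow by translating with the
section, which changes \eqref{poincare} only by line bundles pulled back from the
two factors.

We apply the theorem to the spectral curves over
$B=B^L\times_{\ft/W}\ft^{\circ}$. They are integral by
Subsection~\ref{subsec:W}, and the eigenvalue $\xi_1$ over $p$ gives the section.
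Their structure sheaves have Euler characteristic
\[
\chi_0=\sum_{i=0}^{r-1}\chi(L^{-i})=r(1-g)-(2g-1)N.
\]
Put $e=\chi-\chi_0$ and $e'=w-\chi_0$. The spectral correspondence~\cite{BNR}
gives $\cP^{\circ}_{\GL(r)}(\chi)=\cJ^e$ and $\cP^{\circ}_{\GL(r)}(w)=\cJ^{e'}$.
Since $r$ divides $2N$, we have
\begin{equation}\label{congruence}
-e\equiv-\chi+N,\qquad e'\equiv w+N\pmod r.
\end{equation}

\subsection{The duality for generic residue}
The passage from $\GL(r)$ to $\SL(r)$ and $\PGL(r)$ in the next proposition is
due to Groechenig--Shen~\cite[Section~4]{GS} and
Franco--Hanson--Ruano~\cite{FHR}. We include a proof, so as to cover all degrees
and all genera.

\begin{prop}\label{prop:FM}
For all $\chi$ and $w$, there is an isomorphism of $W$-modules
\[
\KK_{G^{\vee}}(w)_{-\chi+N}\cong\KK_G(\chi)_{w+N},
\]
induced by an equivalence
$D^b(\cP^{\circ}_{G^{\vee}}(w))_{-\chi+N}\simto D^b(\cP^{\circ}_G(\chi))_{w+N}$.
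\end{prop}

\begin{proof}
Tensoring with $\det$ commutes with $W$. By \eqref{congruence}, we may therefore
replace the two weights by $-e$ and $e'$. It then suffices to find an equivalence
whose kernel is a $W$-invariant sheaf on the fiber product over $B$. Indeed, such
an equivalence commutes with $W$. Both stacks are smooth over $\ft^{\circ}$, so the
equivalence and its adjoint commute with restriction to a fiber over
$\ft^{\circ}$. Hence it matches the subgroups $I$ of Subsection~\ref{subsec:W}.

For $G=\GL(r)$ we take $\cQ$. It is $W$-invariant because \eqref{poincare} does
not involve the ordering of the eigenvalues.

Let $G=\SL(r)$. Replace $B$ by its traceless part, and let $\cY'$ and $\cY$ be the
corresponding stacks $\cJ^{e'}$ and $\cJ^e$. Take $A=L^{-N}(ep)$ as the fixed
determinant. By \eqref{cover}, we have a $J$-torsor and a closed immersion
\[
\pi\colon\cY'\to\cP^{\circ}_{\PGL(r)}(w),\qquad
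k\colon\cP^{\circ}_{\SL(r)}(\chi)\to\cY,
\]
where $k$ is the fiber over $0$ of the smooth map
$\delta=\det F\otimes A^{-1}\colon\cY\to J$. We use the same letters for the base
changes of $\pi$ and $k$.

Tensoring $E'$ with $M\in J$ multiplies \eqref{poincare} by the Deligne pairing
on $C$ of $M$ with the norm of $E$. This norm is
$\det F\otimes L^N=\delta(E)(ep)$. Since $M$ is trivialized at $p$, the factor is
the Poincar\'e bundle of $J\times J$ evaluated at $(M,\delta(E))$. By uniqueness
of the Cohen--Macaulay extension, $\cQ$ transforms by the same rule.

The push-forward of the Poincar\'e bundle to $J$ is $\cO_0[-g]$, see~\cite{Mu}.
Base change now gives
\[
\pi^{\ast}\pi_{\ast}\cQ[g]\cong k_{\ast}k^{\ast}\cQ.
\]
The right hand side is a sheaf, because $\cQ$ is flat over $\cY$. So
$\pi_{\ast}\cQ[g]$ is a sheaf, scheme-theoretically supported on the image of $k$.
There is thus a $W$-invariant sheaf $\overline{\cQ}$ on
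$\cP^{\circ}_{\PGL(r)}(w)\times_B\cP^{\circ}_{\SL(r)}(\chi)$ with
\[
k_{\ast}\overline{\cQ}\cong\pi_{\ast}\cQ[g],\qquad
\pi^{\ast}\overline{\cQ}\cong k^{\ast}\cQ.
\]

Let $\overline{\mathsf{F}}$ be the functor with kernel $\overline{\cQ}$, and let
$\mathsf{R}$ be its right adjoint. Since $\pi^!=\pi^{\ast}[g]$, these isomorphisms
say that $k_{\ast}\overline{\mathsf{F}}\cong\mathsf{F}\pi^!$ and
$\overline{\mathsf{F}}\pi_{\ast}\cong k^{\ast}\mathsf{F}$. Taking right adjoints in
the second one gives $\pi^!\mathsf{R}\cong\mathsf{F}^{-1}k_{\ast}$. Hence, at the
level of kernels,
\[
\pi^{\ast}\mathsf{R}\overline{\mathsf{F}}\cong\pi^{\ast},\qquad
k_{\ast}\overline{\mathsf{F}}\mathsf{R}\cong k_{\ast}.
\]
On coherent sheaves, $k_{\ast}$ is exact and fully faithful. So is $\pi^{\ast}$,
since $\pi$ is smooth and proper with connected fibers. It follows that
$\mathsf{R}\overline{\mathsf{F}}$ and $\overline{\mathsf{F}}\mathsf{R}$ have the
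kernels of the identity functors. Thus $\overline{\mathsf{F}}$ is an equivalence.

For $G=\PGL(r)$, exchange $\chi$ and $w$ in the previous case and transpose the
kernel. The transpose of an invertible kernel is invertible.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:final}
If $(r,\chi,w)$ is primitive, then there is an equivalence of spectra
\[
\Kt(\TT_{G^{\vee}}(w)_{-\chi})[1/r!]\simto\Kt(\TT_G(\chi)_w)[1/r!].
\]
\end{thm}

\begin{proof}
The triple $(r,w,-\chi)$ is also primitive. Invert $r!$ throughout. By
Theorem~\ref{thm:sign} and Proposition~\ref{prop:FM}, we have
\[
\Kt_{\ast}(\TT_{G^{\vee}}(w)_{-\chi})\cong
\KK_{G^{\vee}}(w)_{-\chi+N}^{\sgn}\cong
\KK_G(\chi)_{w+N}^{\sgn}\cong\Kt_{\ast}(\TT_G(\chi)_w).
\]
This isomorphism is induced by the following map of spectra. Apply
$\cL^{\rho}\otimes\Phi$ and restrict to $\cP_0^{\sst}$. Extend to
$\cP_{\ft}^{\sst}$ by \eqref{isos}, restrict to $\cP^{\circ}$, and apply the
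equivalence of Proposition~\ref{prop:FM}. Then restrict to a fiber $\cP_{\xi}$,
return to $\WW_0$ by the equivalences in the proof of Theorem~\ref{thm:sign}, and
apply $\Psi/r!$.
\end{proof}

Part (1) of Theorem~\ref{thm:main} is the case $G=\GL(r)$. Part (2) is the case
$G=\SL(r)$ and $\chi=r(1-g)$. There primitivity means $\gcd(r,w)=1$, and the
weight $-\chi$ is divisible by $r$.

\end{document}
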